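\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A short proof of partial regularity for NSPNP]{A short proof of partial regularity for the Navier-Stokes-Planck-Nernst-Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gong, Wang and Zhang that the three-dimensional Navier-Stokes-Planck-Nernst-Poisson equation has a global suitable weak solution whose singular set is null for the $1$-dimensional parabolic Hausdorff measure. Off this set, all spatial derivatives are H\"older continuous in space and time. Existence comes from one fixed point argument, and $\epsilon$-regularity from one decay inequality. No regularity theorem for the Navier-Stokes equation is quoted. An example shows that the pressure estimate in the original statement needs a correction at the initial time, and we prove it in the corrected form.
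\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded smooth domain $\Omega\subset\R^3$ with outer normal $\nu$, and put $Q_T=\Omega\times(0,T)$ for $0<T\le\infty$. This paper concerns the system
\begin{equation}\label{sys}
\begin{cases}
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla P=-(n^+-n^-)\nabla\Psi,\\
\dv u=0,\\
\partial_tn^\pm+(u\cdot\nabla)n^\pm-\Delta n^\pm=\pm\dv(n^\pm\nabla\Psi),\\
-\Delta\Psi=n^+-n^-
\end{cases}
\qquad\text{in }Q_T,
\end{equation}
under the conditions
\begin{equation}\label{ibc}
(u,n^\pm)|_{t=0}=(u_0,n_0^\pm),\qquad
u=0,\quad \partial_\nu n^\pm=\partial_\nu\Psi=0\quad\text{on }\partial\Omega\times(0,T).
\end{equation}
Here $u$ and $P$ are the velocity and pressure of a fluid that carries two oppositely charged species with densities $n^\pm$, and $\Psi$ is the electric potential. We normalize $P$ and $\Psi$ to have mean zero over $\Omega$.

The model is described by Rubinstein \cite{Ru}, and Schmuck \cite{Sch} constructed global weak solutions for bounded initial densities. When $n^\pm=0$ it reduces to the Navier-Stokes equation, whose partial regularity theory is due to Scheffer \cite{Sche} and Caffarelli-Kohn-Nirenberg \cite{CKN}. Lin \cite{Lin} gave a proof by compactness, and Kukavica \cite{K} a short proof by direct iteration. Gong-Wang-Zhang \cite{GWZ} extended the theory to \eqref{sys}. Our aim is a simpler proof of their theorem.

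We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $(\cdot,\cdot)$ for the $L^2(\Omega)$ pairing. Let $\bH$ and $\bV$ be the closures in $L^2$ and $H^1$ of the divergence free fields in $C_0^\infty(\Omega,\R^3)$. Set
\[
\rho=n^+-n^-,\qquad \sigma=\nabla\Psi\otimes\nabla\Psi-\tfrac12|\nabla\Psi|^2I_3,\qquad f=-\rho\nabla\Psi=\dv\sigma .
\]

\begin{definition}
A \emph{weak solution} of \eqref{sys}-\eqref{ibc} consists of $u\in L^\infty(0,T;\bH)\cap L^2(0,T;\bV)$, densities $0\le n^\pm\in L^\infty_tL^2_x(Q_T)$ with $\nabla n^\pm\in L^2(Q_T)$, and the solution $\Psi(t)$ of $-\Delta\Psi=\rho(t)$, $\partial_\nu\Psi=0$. We require that $u$ and $n^\pm$ be weakly continuous in time with values in $L^2(\Omega)$, take the given initial values, and satisfy
\begin{equation}\label{weak}
\begin{aligned}
\tfrac{d}{dt}(n^\pm,\zeta)+(\nabla n^\pm-n^\pm u\pm n^\pm\nabla\Psi,\nabla\zeta)&=0&&\forall\zeta\in H^1(\Omega),\\
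\tfrac{d}{dt}(u,\varphi)+(\nabla u-u\otimes u,\nabla\varphi)&=(f,\varphi)&&\forall\varphi\in\bV.
\end{aligned}
\end{equation}
\end{definition}

\begin{definition}\label{def2}
A weak solution is \emph{suitable} if \eqref{sys} holds in distributions with a pressure $P\in L^{3/2}_{\loc}(Q_T)$, and for all $0\le\phi\in C_0^\infty(Q_T)$,
\begin{equation}\label{lei}
2\int_{Q_T}|\nabla u|^2\phi\le\int_{Q_T}\Big[|u|^2(\partial_t\phi+\Delta\phi)+(|u|^2u+2Pu)\cdot\nabla\phi+2f\cdot u\phi\Big].
\end{equation}
\end{definition}

The last term equals $-2\int_{Q_T}\sigma:\nabla(u\phi)$, which is its form in \cite{GWZ}.

Let $\mathcal A$ be the Stokes operator on $\bH$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ and orthonormal eigenfunctions $e_k\in\bV\cap C^\infty(\overline\Omega)$. Let $u^0=e^{-t\mathcal A}u_0$ be the linear Stokes flow and $P^0$ its pressure. The stationary Stokes estimate and the spectral theorem give
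\begin{equation}\label{P0}
\|P^0(t)\|_{H^1(\Omega)}\le C\|\mathcal Au^0(t)\|_2\le Ct^{-1}e^{-\lambda_1t/2}\|u_0\|_2 .
\end{equation}
If $u_0\in\bV$, then $t^{-1}\|u_0\|_2$ can be replaced by $t^{-1/2}\|\nabla u_0\|_2$. We can now state the theorem.

\begin{theorem}\label{main}
Let $0<T\le\infty$, $u_0\in\bH$, and $0\le n_0^\pm\in L^2(\Omega)$ with $\int_\Omega n_0^+=\int_\Omega n_0^-$. Then \eqref{sys}-\eqref{ibc} has a suitable weak solution in $Q_T$ with the following properties.
\begin{enumerate}
\item[(i)] With $K$ depending only on $\Omega$, $\|u_0\|_2$ and $\|n_0^\pm\|_2$, and all norms taken over $Q_T$,
\begin{equation}\label{bound}
\begin{split}
\|(u,n^+,n^-)\|_{L^\infty_tL^2_x}&+\|\nabla(u,n^+,n^-)\|_{L^2}\\
&+\|\Psi\|_{L^\infty_tH^2_x\cap L^2_tH^3_x}+\|P-P^0\|_{L^{5/3}}\le K.
\end{split}
\end{equation}
In particular $P\in L^{5/3}(\Omega\times(\tau,T))$ for every $\tau>0$. One may take $\tau=0$ whenever $P^0\in L^{5/3}(Q_T)$, for instance if $u_0\in\bV$.
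\item[(ii)] For every finite $t\in(0,T]$, with $\Psi_0$ the potential of $n_0^+-n_0^-$,
\begin{equation}\label{gei}
\begin{split}
\|u(t)\|_2^2+\|\nabla\Psi(t)\|_2^2+2\int_{Q_t}\big(|\nabla u|^2+\rho^2&+(n^++n^-)|\nabla\Psi|^2\big)\\
&\le\|u_0\|_2^2+\|\nabla\Psi_0\|_2^2 .
\end{split}
\end{equation}
\item[(iii)] There is a relatively closed set $\Sigma\subset Q_T$ with $\mathcal P^1(\Sigma)=0$ outside which the solution is smooth: $u,n^+,n^-,\Psi$ and their spatial derivatives of all orders are locally H\"older continuous in $(x,t)$ on $Q_T\setminus\Sigma$.
\end{enumerate}
\end{theorem}

Here $\mathcal P^1$ is the $1$-dimensional Hausdorff measure for the metric $\max\{|x-y|,|t-s|^{1/2}\}$. We prove (iii) for every suitable weak solution.

\begin{remark}
The wording differs from \cite[Theorem 1.1]{GWZ} in four places.
\begin{enumerate}
\item[(a)] There $P\in L^{5/3}(Q_T)$ is asserted for all $L^2$ data. This is false: Proposition \ref{counter} gives $u_0\in\bH$ for which no weak solution has even $P\in L^{3/2}(Q_T)$. This is the reason for the term $P^0$ in \eqref{bound}, and for the local condition on $P$ in Definition \ref{def2}. Nothing true is lost. Every weak solution has $P-P^0\in L^{5/3}(Q_T)$, so our pressure lies in $L^{5/3}(Q_T)$ as soon as that of some weak solution with the same data does.
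\item[(b)] For $T<\infty$, \eqref{bound} bounds $n^\pm$ in $L^2_tH^1_x(Q_T)$, as in \cite{GWZ}. For $T=\infty$ the mean of $n^\pm$ must be subtracted, because it is constant in time.
\item[(c)] The condition $\dv u_0=0$ is read as $u_0\in\bH$, as in the proofs of \cite{GWZ}. For any other $u_0\in L^2$, the formulation \eqref{weak} sees only the projection of $u_0$ on $\bH$, and the theorem applies to that projection.
\item[(d)] In \cite{GWZ} the conclusion of (iii) is written $C^\infty(Q_T\setminus\Sigma)$. The same notation is used there for the conclusion of Serrin's theorem \cite{Se}, which is smoothness in $x$, and we read it in that customary sense. We do not prove the existence of time derivatives of all orders. A local bootstrap, such as ours or that of \cite{GWZ}, cannot produce them. This is shown by Serrin's example: $u=(a(t),0,0)$, $P=-a'(t)x_1$, $n^\pm=\Psi=0$ satisfies \eqref{sys} and \eqref{lei} for every $a\in C^1$, however small.
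\end{enumerate}
\end{remark}

The proof has three steps.
\begin{enumerate}
\item We regularize the drift, following Leray \cite{Le}, by projecting it on finitely many Stokes eigenfunctions. Schaefer's theorem then solves the coupled approximate system on any finite time interval at once. This replaces the contraction, continuation and uniqueness arguments of \cite{GWZ}, as well as the retarded mollifier and its boundary correction. The sign property behind \eqref{sign} is the one used in \cite[Proposition 2.1]{GWZ}.
\item One decay inequality gives $\int_{B_r(x)}|u(y,t)|^2dy\le Lr^2$ near every point where the scaled dissipation is small. The test function comes from \cite{Sche,CKN}, and the idea of a single iteration is Kukavica's \cite{K}. It replaces the blow-up argument and the two iterations of \cite{GWZ}.

Both in \cite{GWZ} and in Kukavica's approach (see \cite[Section 2]{CLM} and O'Leary \cite{OL}), decay is turned into regularity by returning to the equation and estimating potentials in parabolic Morrey spaces. We remove this step. The decay holds at each fixed time, so Hedberg's pointwise argument \cite{He,Ad} gives $u\in L^6$ without any use of the equation.
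\item The densities are related to $\nabla\Psi$ as the vorticity is to $u$. Hence Serrin's bootstrap \cite{Se} treats all the unknowns together.
\end{enumerate}

Section 2 proves (i) and (ii). Section 3 contains the decay inequality and the $L^6$ bound, and Section 4 completes the proof of (iii). The appendix contains the counterexample, which is not used in the proof.

\section{Existence of suitable weak solutions}

We use three standard theorems.

\smallskip
\noindent\emph{Lions' theorem} \cite[Theorem 10.9]{Br}. Let $V\subset H\subset V'$ be a Hilbert triple and $T<\infty$. Let $a(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $V$, measurable in $t$, with $a(t;v,v)\ge c\|v\|_V^2-C\|v\|_H^2$ and $c>0$. For $g\in L^2(0,T;V')$ and $v(0)\in H$, the equation $v'+a(t;v,\cdot)=g$ has a unique solution in $L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];H)$. The energy estimate bounds its norm by a multiple of that of the data.

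\smallskip
\noindent\emph{Schaefer's theorem} \cite[Theorem 11.3]{GT}. A continuous compact map $F$ of a Banach space into itself has a fixed point if the solutions of $y=\kappa F(y)$, $0\le\kappa\le1$, form a bounded set.

\smallskip
\noindent\emph{Maximal regularity for the Stokes system} \cite{GS}. Let $1<s,q<\infty$ and $g\in L^s_tL^q_x(Q_T)$. The system $\partial_tv-\Delta v+\nabla\pi=g$, $\dv v=0$, with zero initial and boundary values, has a solution such that
\begin{equation}\label{mr}
\|(\partial_tv,\nabla^2v,\nabla\pi)\|_{L^s_tL^q_x(Q_T)}\le C(\Omega,s,q)\|g\|_{L^s_tL^q_x(Q_T)}.
\end{equation}

If $u$ is a weak solution of the Stokes system with force $g$ and initial value $u_0$, then
\begin{equation}\label{split}
u=u^0+v,\qquad\text{with pressure}\quad P=P^0+\pi .
\end{equation}
Indeed, the $e_k$-coefficients of $u$ and of $u^0+v$ both solve $c'+\lambda_kc=(g,e_k)$, $c(0)=(u_0,e_k)$.

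We also note that the Neumann estimate $\|\nabla\Psi\|_6\le C\|\Psi\|_{H^2}\le C\|\rho\|_2$ gives
\begin{equation}\label{force}
\|f\|_{3/2}+\|\sigma\|_3\le C\|\rho\|_2^2 .
\end{equation}

Let $\Pi_m$ be the orthogonal projection of $\bH$ on $\bH_m=\operatorname{span}\{e_1,\dots,e_m\}$. It increases neither $\|u\|_2$ nor $\|\nabla u\|_2$. For given fields $w$ and $E$, consider the linear system
\begin{equation}\label{lin}
\begin{aligned}
\tfrac{d}{dt}(n^\pm,\zeta)+(\nabla n^\pm-n^\pm w\pm n^\pm E,\nabla\zeta)&=0&&\forall\zeta\in H^1(\Omega),\\
\tfrac{d}{dt}(u,\varphi)+(\nabla u-u\otimes w,\nabla\varphi)&=-(\rho E,\varphi)&&\forall\varphi\in\bV,
\end{aligned}
\end{equation}
with initial values $(u_0,n_0^\pm)$. Here $(u\otimes w,\nabla\varphi)=\int_\Omega u_iw_j\partial_j\varphi_i$.

\begin{lemma}\label{approx}
For each $m\in\mathbb N$, the system \eqref{lin} has a solution in $Q_m$ with $w=\Pi_mu$, $E=\nabla\Psi$ and $n^\pm\ge0$. It satisfies \eqref{bound} in $Q_m$, with $K$ independent of $m$. Moreover, \eqref{gei} holds with equality after $2\int_{Q_t}f\cdot(u-w)$ is added to the right side, and \eqref{lei} holds with equality after $|u|^2u$ is replaced by $|u|^2w$.
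\end{lemma}

\begin{proof}
\emph{Step 1: the map.} Let $(w,E)\in X=C([0,m];\bH_m\times L^4(\Omega,\R^3))$. For $b\in L^4$ and $v\in H^1$ we have
\begin{equation}\label{drift}
\|bv\|_2\le\|b\|_4\|v\|_4\le\tfrac12\|\nabla v\|_2+C(\|b\|_4)\|v\|_2 .
\end{equation}
So Lions' theorem solves \eqref{lin}, first for $n^\pm$ and then, since $\rho E\in L^2(Q_m)$, for $u$. The solution is bounded on bounded subsets of $X$. It is also Lipschitz on such sets, because the difference of two solutions solves equations of the same form, with zero initial values and with sources of size $O(\|(w,E)-(\tilde w,\tilde E)\|_X)$.

Testing with $\min\{n^\pm,0\}$ and using \eqref{drift} and Gronwall's inequality gives $n^\pm\ge0$. Testing with $1$ gives $\int_\Omega\rho(t)=0$. Thus the Neumann problem defines $\Psi(t)$, and we set
\[
F(w,E)=(\Pi_mu,\nabla\Psi).
\]
This is a continuous map of $X$ into itself. On bounded subsets of $X$, $\Pi_mu$ is bounded in $H^1(0,m;\bH_m)$. Also $\nabla\Psi$ is bounded in $C([0,m];H^1)\cap H^1(0,m;L^2)$, because
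\begin{equation}\label{psit}
\|\partial_t\Psi\|_{H^1}\le C\|\partial_t\rho\|_{(H^1)'} .
\end{equation}
Since $H^1$ embeds compactly in $L^4$, the Arzel\`a-Ascoli theorem shows that $F$ is compact.

\emph{Step 2: the a priori bound.} Suppose that $(w,E)=\kappa F(w,E)$ with $0\le\kappa\le1$. Test the equations for $n^\pm$ with $n^\pm$ and add. The terms containing $w$ vanish, and we get
\begin{equation}\label{sign}
\begin{split}
\sum_\pm\Big(\frac{d}{dt}\|n^\pm\|_2^2+2\|\nabla n^\pm\|_2^2\Big)
&=-\kappa\int_\Omega\nabla\Psi\cdot\nabla\big((n^+)^2-(n^-)^2\big)\\
&=-\kappa\int_\Omega\rho^2(n^++n^-)\le0 .
\end{split}
\end{equation}
This is the bound for $n^\pm$ in \eqref{bound}. As $\rho$ has mean zero, it is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$. Elliptic regularity gives the bound for $\Psi$, and \eqref{force} bounds $\|f\|_{3/2}$ in $L^1(0,m)\cap L^\infty(0,m)$. Testing the last equation in \eqref{lin} with $u$ gives
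\[
\frac{d}{dt}\|u\|_2^2+\|\nabla u\|_2^2\le C\|f\|_{3/2}^2,
\]
and hence the bound for $u$. None of these bounds depends on $\kappa$ or $m$. They bound $(w,E)$ in $X$, so $F$ has a fixed point.

\emph{Step 3: the pressure.} At the fixed point, $u$ solves the Stokes system with force $g=f-(w\cdot\nabla)u$, and
\begin{equation}\label{gbound}
\|g\|_{15/14}\le C\|f\|_{3/2}+\|w\|_{30/13}\|\nabla u\|_2\le C\|f\|_{3/2}+C\|u\|_2^{4/5}\|\nabla u\|_2^{6/5}.
\end{equation}
The right side is bounded in $L^{5/3}(0,m)$, uniformly in $m$. Now \eqref{mr}, \eqref{split} and the embedding $W^{1,15/14}(\Omega)\subset L^{5/3}(\Omega)$ give the bound for $P-P^0$.

\emph{Step 4: the energy identities.} Subtract the equation for $n^-$ from that for $n^+$ and test with $\Psi$. This gives
\[
\frac12\frac{d}{dt}\|\nabla\Psi\|_2^2+\|\rho\|_2^2+\int_\Omega(n^++n^-)|\nabla\Psi|^2=-(f,w).
\]
Adding $\frac12\frac{d}{dt}\|u\|_2^2+\|\nabla u\|_2^2=(f,u)$ yields the global identity. Next, $w$ is bounded, so $g\in L^2(Q_m)$. By \eqref{split} and \eqref{mr} with $s=q=2$, we have $\partial_tu,\nabla^2u,\nabla P\in L^2_{\loc}(Q_m)$. We may therefore multiply the equation for $u$ by $2u\phi$ and integrate by parts, which yields the local identity.
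\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
It suffices to treat $T=\infty$. Label the solutions of Lemma \ref{approx} by $m$, and fix $\tau<\infty$. On $Q_\tau$ the functions $u_m,w_m,n_m^\pm,\nabla\Psi_m$, $m\ge\tau$, are bounded in
\[
L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{10/3}\cap L^{8/3}_tL^4_x .
\]
The product of any two of them is thus bounded in $L^{4/3}_tL^2_x$, and \eqref{lin} gives
\begin{equation}\label{dt}
\|\partial_tu_m\|_{L^{4/3}(0,\tau;\bV')}+\|\partial_tn_m^\pm\|_{L^{4/3}(0,\tau;(H^1)')}\le C(K,\tau).
\end{equation}
By the Arzel\`a-Ascoli theorem and a diagonal argument, along a subsequence $u_m\to u$ in $C([0,\tau];\bV')$ and $n_m^\pm\to n^\pm$ in $C([0,\tau];(H^1)')$ for every $\tau$. In particular $u_m(t)$, $n_m^\pm(t)$ and $\nabla\Psi_m(t)$ converge weakly in $L^2(\Omega)$ for each $t$. The limits are weakly continuous and have the right initial values.

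The inequality $\|v\|_2^2\le\|v\|_V\|v\|_{V'}$, for $V=\bV$ or $H^1$, shows that the convergence is strong in $L^2(Q_\tau)$. Also $\|u_m-w_m\|_2^2\le\lambda_{m+1}^{-1}\|\nabla u_m\|_2^2$. Using the bound in $L^{10/3}$, we conclude that
\[
(u_m,w_m,n_m^\pm,\nabla\Psi_m)\to(u,u,n^\pm,\nabla\Psi)\quad\text{in }L^3(Q_\tau).
\]
We may further assume that $P_m-P^0\rightharpoonup P-P^0$ in $L^{5/3}(Q_\tau)$, and that $\nabla u_m$ and $\nabla n_m^\pm$ converge weakly in $L^2(Q_\tau)$.

Products of at most three of the strongly convergent functions pass to the limit, and so does $P_mu_m$ on compact subsets of $Q_\infty$. In particular $\int_{Q_t}f_m\cdot(u_m-w_m)\to0$. The remaining terms are linear or weakly lower semicontinuous. Hence the limit is a suitable weak solution satisfying \eqref{bound} and \eqref{gei}.
\end{proof}

\section{The $\epsilon$-regularity, part I}

From now on we consider an arbitrary suitable weak solution. By \eqref{force},
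\[
M=\|f\|_{L^\infty_tL^{3/2}_x(Q_T)}+\|\sigma\|_{L^\infty_tL^3_x(Q_T)}<\infty .
\]
This is all that the present section uses about the charges. For $z=(x,t)$ let $\cQ_r(z)=B_r(x)\times(t-r^2,t+r^2)$, and write $\cQ_r=\cQ_r(0)$. When $\cQ_r(z)\Subset Q_T$, set
\begin{gather*}
A(z,r)=\sup_{|s-t|<r^2}\frac1r\int_{B_r(x)}|u(y,s)|^2\,dy,\qquad
B(z,r)=\frac1r\int_{\cQ_r(z)}|\nabla u|^2,\\
D(z,r)=\Big(\frac1{r^2}\int_{\cQ_r(z)}|P|^{3/2}\Big)^{4/3}.
\end{gather*}
By weak continuity, the supremum in $A$ equals the essential supremum.

\begin{lemma}\label{decay}
There are absolute constants $\theta\in(0,\frac14)$ and $\epsilon_0>0$ such that the quantity
\[
\Phi(z,r)=A(z,r)+B(z,r)+\theta^{-8}D(z,r)+\theta^{-13}M^2r^2
\]
satisfies $\Phi(z,\theta r)\le\theta\,\Phi(z,r)$ whenever $\cQ_r(z)\Subset Q_T$ and $B(z,r)\le\epsilon_0$.
\end{lemma}

\begin{proof}
Passing to $(ru,r^2P,r^2\sigma,r^3f)(x+ry,t+r^2s)$ preserves the equation for $u$ and the inequality \eqref{lei}, and replaces $M$ by $Mr$. So we may assume $z=0$ and $r=1$. We drop $z$, and write $A,B,D$ for the values at radius $1$. Let $\theta\in(0,\frac14)$; the constants $c,C,C_0$ below do not depend on it. Put
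\[
N=AB+M^2,\qquad S=u\otimes u-\fint_{B_1}u\otimes u\,dx .
\]
At almost every time, the Sobolev-Poincar\'e inequality gives $\|S\|_{L^{3/2}(B_1)}\le C\int_{B_1}|u||\nabla u|$. Together with the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^3(\cQ_1)$, this yields
\begin{equation}\label{basic}
\|(S,\sigma,f)\|_{L^{3/2}(\cQ_1)}^2\le CN,\qquad \|u\|_{L^3(\cQ_1)}^2\le C(A+B).
\end{equation}

\emph{The pressure.} For almost every time, $-\Delta P=\partial_i\partial_j(S-\sigma)_{ij}$ in $B_1$. Define $P_1=\partial_i\partial_j(-\Delta)^{-1}[\mathbf 1_{B_1}(S-\sigma)_{ij}]$ on $\R^3$. By the Calder\'on-Zygmund inequality and \eqref{basic}, $\int_{\cQ_1}|P_1|^{3/2}\le CN^{3/4}$. Since $P-P_1$ is harmonic in $B_1$,
\[
\int_{B_\theta}|P-P_1|^{3/2}\le C\theta^3\int_{B_1}|P-P_1|^{3/2}.
\]
Integrating in time gives $\int_{\cQ_\theta}|P|^{3/2}\le C\theta^3D^{3/4}+CN^{3/4}$, and so
\begin{equation}\label{Dest}
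D(\theta)\le C\theta^{4/3}D+C\theta^{-8/3}N .
\end{equation}

\emph{The energy.} Fix $0\le\chi\in C_0^\infty(\cQ_1)$ with $\chi=1$ on $\cQ_{1/2}$. Take $0\le\phi\in C_0^\infty(\cQ_1)$ such that, for $t\le\theta^2$,
\[
\phi=\theta^2\chi\,\Gamma,\qquad \Gamma(x,t)=(2\theta^2-t)^{-3/2}\exp\Big(-\frac{|x|^2}{4(2\theta^2-t)}\Big).
\]
For $t\le\theta^2$ we have $\partial_t\Gamma+\Delta\Gamma=0$, and $\Gamma+|\nabla\Gamma|\le C$ outside $\cQ_{1/2}$. Hence, for such $t$,
\[
\phi\ge c\theta^{-1}\ \text{ on }\cQ_\theta,\qquad \phi+|\nabla\phi|\le C\theta^{-2},\qquad|\partial_t\phi+\Delta\phi|\le C\theta^2 .
\]
Apply \eqref{lei} to $\phi$ multiplied by cutoffs in time that tend to $\mathbf 1_{(-\infty,s)}$. Since $\dv u=0$, the factor $|u|^2$ in the cubic term can be replaced by $\operatorname{tr}S$. For almost every $s\in(-\theta^2,\theta^2)$ we obtain
\begin{multline*}
\int_{B_1}(|u|^2\phi)(x,s)\,dx+2\int_{-1}^s\!\int_{B_1}|\nabla u|^2\phi\\
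\le C\theta^2\int_{\cQ_1}|u|^2+C\theta^{-2}\int_{\cQ_1}(|S|+|P|+|f|)|u| .
\end{multline*}
By \eqref{basic} and the inequalities of H\"older and Young,
\begin{equation}\label{Eest}
\begin{split}
A(\theta)+B(\theta)&\le C\theta^2A+C\theta^{-2}(A+B)^{1/2}(D+N)^{1/2}\\
&\le C\theta^2(A+B)+C\theta^{-6}(D+N).
\end{split}
\end{equation}

Combining \eqref{Dest} and \eqref{Eest}, we find
\begin{align*}
\Phi(\theta)&\le C\theta^{4/3}(A+B+\theta^{-8}D)+C\theta^{-11}(AB+M^2)\\
&\le C_0(\theta^{4/3}+\theta^{-11}B)\,\Phi(1).
\end{align*}
Choose $\theta$ with $C_0\theta^{1/3}\le\frac12$, and then $\epsilon_0=\theta^{12}/(2C_0)$.
\end{proof}

The rate of decay in Lemma \ref{decay} matches the following Sobolev inequality of Hedberg-Adams type \cite{He,Ad}.

\begin{lemma}\label{hedberg}
Let $v\in H^1(\R^3)$ and let $G\subset\R^3$ be open. If $\int_{B_r(x)}|v|^2\le Lr^2$ for all $x\in G$ and $r>0$, then
\[
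\int_G|v|^6\le CL^2\int_{\R^3}|\nabla v|^2 .
\]
\end{lemma}

\begin{proof}
Let $h$ be the Hardy-Littlewood maximal function of $|\nabla v|$, and let $x\in G$ be a Lebesgue point of $v$. Summing Poincar\'e's inequality over the balls $B_{2^{-k}r}(x)$, $k\ge0$, gives
\[
|v(x)|\le Crh(x)+\fint_{B_r(x)}|v|\le Crh(x)+C(L/r)^{1/2}.
\]
Minimizing over $r>0$, we get $|v(x)|^3\le CLh(x)$. Now square, integrate, and use the maximal inequality $\|h\|_{L^2}\le C\|\nabla v\|_{L^2}$.
\end{proof}

\begin{theorem}\label{L6}
If $z_0\in Q_T$ and $\limsup_{r\to0}B(z_0,r)<\epsilon_0$, then $u\in L^6$ in a neighborhood of $z_0$.
\end{theorem}

\begin{proof}
Lemma \ref{decay} applies at $z_0=(x_0,t_0)$ for all small radii, so $\Phi(z_0,\theta^kr)\to0$ as $k\to\infty$ if $r$ is small. Choose $R$ with $\cQ_{2R}(z_0)\Subset Q_T$ and $8\Phi(z_0,2R)\le\epsilon_0$. For $z\in\cQ_R(z_0)$ we have $\cQ_R(z)\subset\cQ_{2R}(z_0)$, and hence $\Phi(z,R)\le8\Phi(z_0,2R)\le\epsilon_0$. Since $B\le\Phi$, the same lemma gives by induction
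\[
A(z,\theta^kR)\le\Phi(z,\theta^kR)\le\theta^k\epsilon_0\qquad\text{for all }z\in\cQ_R(z_0),\ k\ge0 .
\]
Extend $u$ by zero outside $\Omega$. There is then a constant $L$ such that
\[
\int_{B_r(x)}|u(y,t)|^2\,dy\le Lr^2\qquad\text{for all }(x,t)\in\cQ_R(z_0),\ r>0 .
\]
For $r\le R$ this follows from the decay of $A$, and for $r>R$ from $u\in L^\infty_tL^2_x$. Apply Lemma \ref{hedberg} to $u(\cdot,t)$ with $G=B_R(x_0)$ and integrate in $t$. The result is
\[
\int_{\cQ_R(z_0)}|u|^6\le CL^2\int_{Q_T}|\nabla u|^2<\infty .\qedhere
\]
\end{proof}

\section{The $\epsilon$-regularity, part II}

It remains to pass from $L^6$ to smoothness. We need the interior estimates for the heat equation. Let $\partial_tW-\Delta W=\dv Y$ in an open subset of $\R^3\times\R$, where $Y\in L^p_{\loc}$ and $1<p<\infty$. Then
\begin{equation}\label{heat}
\nabla W\in L^p_{\loc},\qquad\text{and}\qquad W\in L^q_{\loc}\quad\text{if }p\le q\le\infty,\ \ \frac1p-\frac1q<\frac15 .
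\end{equation}
Indeed, up to a smooth caloric function, $W$ is locally the convolution of a cutoff of $Y$ with the gradient of the heat kernel. The first assertion is then the parabolic Calder\'on-Zygmund estimate \cite[Chapter IV]{LSU}. The second is Young's inequality, since that gradient lies in $L^s_{\loc}(\R^4)$ for $s<\frac54$.

\begin{theorem}\label{smooth}
If $O\subset Q_T$ is open and $u\in L^6_{\loc}(O)$, then $u,n^\pm,\Psi$ and all their spatial derivatives are locally H\"older continuous in $O$.
\end{theorem}

\begin{proof}
All function spaces in this proof are local in $O$. Put $\omega=\curl u$ and
\[
U=(u,\nabla\Psi)\in L^6,\qquad W=(\omega,n^+,n^-)\in L^2 .
\]
From \eqref{sys} we have
\begin{align*}
\partial_t\omega-\Delta\omega&=\curl(u\times\omega-\rho\nabla\Psi),& -\Delta u&=\curl\omega,\\
\partial_tn^\pm-\Delta n^\pm&=\dv(-n^\pm u\pm n^\pm\nabla\Psi),& -\Delta\nabla\Psi&=\nabla\rho .
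\end{align*}
The left column has the form $\partial_tW-\Delta W=\dv Y$, with $Y$ bilinear in $U$ and $W$. The right column gives, at almost every time, the interior elliptic estimate
\begin{equation}\label{ell}
\|U\|_{W^{k+1,p}(B_r)}\le C\big(\|W\|_{W^{k,p}(B_{2r})}+\|U\|_{L^2(B_{2r})}\big)
\end{equation}
on concentric balls, for $k\ge0$ and $1<p<\infty$. The last term is bounded in time.

If $W\in L^q$ with $2\le q<\infty$, then $Y\in L^p$ with $\frac1p=\frac1q+\frac16$. Since $\frac16+\frac1{40}<\frac15$, \eqref{heat} lets us lower $\frac1q$ by $\frac1{40}$. Starting from $q=2$, twenty such steps give $W\in L^\infty$.

Suppose now that the spatial derivatives of $W$ of order at most $k$ lie in $L^p$ for every $p<\infty$. By \eqref{ell} the same holds for $U$, and hence for $Y$. Applying \eqref{heat} to $\nabla^kW$ gives $\nabla^{k+1}W\in L^p$ for every $p<\infty$. By induction, all spatial derivatives of $U$ and $W$, and so of $\partial_tn^\pm$, lie in every $L^p$ with $p<\infty$.

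Finally, $P\in L^{3/2}$ by assumption. Also $\partial_t\Psi\in L^{4/3}$, by \eqref{psit} and because the proof of \eqref{dt} applies to any weak solution. These two functions solve
\[
-\Delta P=\partial_i\partial_j(u_iu_j-\sigma_{ij}),\qquad-\Delta\partial_t\Psi=\partial_t\rho .
\]
Interior elliptic estimates put all their spatial derivatives in $L^{4/3}$. By the equation for $u$, the same is true of $\partial_tu$. So on each cylinder $B_r(x)\times I\Subset O$, the functions $u,n^\pm,\Psi$ belong to $W^{1,4/3}(I;W^{k,4/3}(B_r(x)))$ for all $k$. By Sobolev embedding they belong to $C^{1/4}(\overline I;C^k(\overline{B_r(x)}))$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Let $\Sigma$ be the set of points of $Q_T$ that have no neighborhood on which $u\in L^6$. It is relatively closed, and Theorem \ref{smooth} applies in $Q_T\setminus\Sigma$.

Let $\delta>0$. By Theorem \ref{L6}, each $z\in\Sigma$ is the center of a cylinder $\cQ_r(z)\Subset Q_T$ with $r<\delta$ and $B(z,r)>\epsilon_0/2$. Vitali's lemma selects disjoint cylinders $\cQ_{r_i}(z_i)$ among these such that the $\cQ_{5r_i}(z_i)$ cover $\Sigma$. With $O_\delta=\bigcup_i\cQ_{r_i}(z_i)$, we have
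\[
\sum_ir_i\le\frac2{\epsilon_0}\int_{O_\delta}|\nabla u|^2,\qquad
|O_\delta|\le C\delta^4\sum_ir_i\le\frac{C\delta^4}{\epsilon_0}\int_{Q_T}|\nabla u|^2 .
\]
As $\delta\to0$, the second estimate gives $|O_\delta|\to0$, and then the first gives $\sum_ir_i\to0$. Hence $\mathcal P^1(\Sigma)=0$.
\end{proof}

\appendix
\section{The pressure at the initial time}

We show that $P^0$ cannot be dropped from \eqref{bound}. A related failure of pressure estimates as $t\to0$, for data in $\bV$, was found by Heywood-Walsh \cite{HW}.

\begin{proposition}\label{counter}
Let $\Omega$ be the unit ball. There is $u_0\in\bH$ such that, whatever $n_0^\pm$ and $T<\infty$ are, no weak solution of \eqref{sys}-\eqref{ibc} has a pressure in $L^{3/2}(Q_T)$.
\end{proposition}

\begin{proof}
Every weak solution, in any $\Omega$, has $P-P^0\in L^{5/3}(Q_T)$. This follows from \eqref{mr}, \eqref{split} and \eqref{gbound} with $w=u$. The normalization of $P$ is harmless, since subtracting the spatial mean preserves $L^{3/2}(Q_T)$. So it suffices to find $u_0$ with $P^0\notin L^{3/2}(Q_T)$.

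Let $r=|x|$, $b=(0,0,1)$ and $j(r)=r^{-1}\sin kr$, so that $-\Delta j=k^2j$. The field
\[
v=\nabla\partial_3j+k^2jb=-\Big(k^2j+\frac{3j'}r\Big)\frac{x_3\,x}{r^2}+\Big(k^2j+\frac{j'}r\Big)b
\]
is smooth and satisfies $\dv v=0$ and $-\Delta v=k^2v$. Choose $k$ so that
\[
k^2j(1)+3j'(1)=(k^2-3)\sin k+3k\cos k=0 .
\]
There is a root $k_l\in(l\pi,(l+1)\pi)$ for each $l\ge1$, and $\sin k_l\to0$. Hence $|j'(1)|=|k_l\cos k_l-\sin k_l|\ge k_l/2$ for all $l\ge l_0$, if $l_0$ is large.

For these $k$ we have $v=-2j'(1)b$ on $\partial\Omega$. So $\xi=v+2j'(1)b$ lies in $\bV$, and
\[
-\Delta\xi+\nabla\big(2k^2j'(1)x_3\big)=k^2\xi .
\]
Since $|j|\le1/r$ and $|j'|\le k^2/2$, we have $0<\|\xi\|_2\le Ck^2$. Normalizing and choosing signs, we obtain Stokes eigenfunctions $\xi_l$ of norm one, with eigenvalues $k_l^2$ and pressures $c_lx_3$, where $c_l\ge cl$ for some $c>0$. They are orthogonal because the eigenvalues are distinct. Take $u_0=\sum_{l\ge l_0}l^{-2/3}\xi_l\in\bH$. For small $t>0$,
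\[
|P^0(x,t)|=|x_3|\sum_{l\ge l_0}l^{-2/3}c_le^{-k_l^2t}\ge c|x_3|\sum_{l_0\le l\le t^{-1/2}}l^{1/3}\ge c|x_3|\,t^{-2/3}.
\]
Thus $P^0\notin L^{3/2}(Q_T)$.
\end{proof}

\end{document}
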